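\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ptan}{\partial_{\rm tan}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\bf A Short Proof of the Nonlinear Stability of\\
MHD Contact Discontinuities with Surface Tension}
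\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two ideal compressible conducting fluids in three dimensions that meet
along a capillary interface crossed by the magnetic field. Trakhinin and Wang
proved the local existence and uniqueness of such contact discontinuities by a
Nash--Moser scheme. We give a short proof that rests on one energy estimate. An
auxiliary unknown turns the problem into a noncharacteristic transmission problem
coupled to the transport of entropy. We then linearize at a time-delayed
mollification of the solution itself, so that each approximate solution is found
by solving finitely many linear problems. For data in $H^{m+3/2}\times H^{m+2}$,
the argument yields a solution in $H^{m-1}$ for $m\geq 6$, where the earlier
theorem gives $H^{m-6}$ for $m\geq 12$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

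Two inviscid, compressible, perfectly conducting fluids fill the regions
$\Omega^{\pm}(t)\subset\R^3$ on either side of a moving surface $\Sigma(t)$. In
each region the pressure $p$, velocity $v$, magnetic field $H$, and entropy $S$
obey the equations of ideal magnetohydrodynamics (MHD),
\begin{equation}\label{MHD}
\left\{
\begin{aligned}
&(\rho c^2)^{-1}D_tp+\nabla\cdot v=0,
&&\rho D_tv+\nabla\big(p+\tfrac12|H|^2\big)-(H\cdot\nabla)H=0,\\
&D_tH-(H\cdot\nabla)v+H\,\nabla\cdot v=0,\quad
&&D_tS=0,
\end{aligned}\right.
\end{equation}
with the constraint $\nabla\cdot H=0$; see {\sc Landau--Lifshitz} \cite{LL}. Here
$D_t:=\p_t+v\cdot\nabla$, the density $\rho=\rho^{\pm}(p,S)$ is a given smooth
function in each phase, and $c^{-2}:=\p_p\rho$. The surface is a \emph{contact
discontinuity with surface tension} if it moves with the fluid, $H$ is nowhere
tangent to it, and
\begin{equation}\label{BC0}
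[p]=\fs\mathcal{H},\qquad [v]=0,\qquad [H]=0\qquad\text{on }\Sigma(t).
\end{equation}
In \eqref{BC0}, $[f]:=f^+-f^-$ is the jump of $f$, the coefficient $\fs>0$ is a
constant, and $\mathcal H$ is twice the mean curvature.

For $\fs=0$, {\sc Morando--Trakhinin--Trebeschi} \cite{MTT15,MTT18} constructed
two-dimensional contact discontinuities under a Rayleigh--Taylor sign condition.
{\sc Wang--Xin} \cite{WX} removed that condition and treated three dimensions as
well. They work in Lagrangian coordinates, pass to the limit in a viscous
approximation, and lose no derivatives. Other compressible problems with surface
tension have been solved by energy methods by {\sc Coutand--Hole--Shkoller}
\cite{CHS} (a liquid with a free surface), {\sc Stevens} \cite{Stevens} (vortex
sheets), and {\sc Zhang} \cite{Zhang} (current-vortex sheets).

Local existence and uniqueness for \eqref{MHD}--\eqref{BC0} with $\fs>0$ is the
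theorem of {\sc Trakhinin--Wang} \cite{TW}, whose proof is the only one we know.
They linearize in Alinhac's good unknown, solve the resulting characteristic
problem through a regularization and its dual problem, derive tame estimates, and
run a Nash--Moser iteration with a modified state. They also ask whether a direct
energy method can reduce the loss of regularity. The aim of this paper is to
prove their theorem, with a smaller loss, in a simpler way. Besides standard
facts on Sobolev spaces, we use only the classical theory of linear symmetric
hyperbolic systems with a noncharacteristic boundary (Lemma~\ref{lem:RM}). Two
devices make this possible.

The first is to add an unknown $\theta$ that couples $\nabla\cdot H$ to the
induction equation. Apart from the entropy, which is merely transported, the
enlarged system has an invertible boundary matrix. This matrix is the same on
both sides of the interface, and only the pressure jumps. Normal derivatives can
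then be read off from the equations, and the constraints on $H$ play no part in
the estimates. The unknown $\theta$ is the divergence-cleaning variable of
numerical MHD, due to {\sc Dedner et al.}~\cite{Dedner} and used for boundary
value problems in \cite{CLR}. That a transversal field controls normal
derivatives goes back to {\sc Yanagisawa} \cite{Y}.

The second device replaces the Nash--Moser scheme. Let the interface be the graph
of $\varphi$. If its normal is frozen in the kinematic condition, an estimate of
order $k$ meets the term $v'\cdot\nabla'\p_t^k\varphi$ built from the frozen
interface. Surface tension bounds this term in $L^2$ of the boundary, but it is
paired with the trace of $\p_t^kp$, and half a derivative is missing. We instead
linearize the boundary conditions at a mollification of the solution at scale
$\ve$. The bad term then carries the difference between the solution and its
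mollification, which is $O(\ve)$ and pays for one more derivative
(Lemma~\ref{lem:key}). If the mollifier also has a time lag $\ve$, the approximate
problem is linear on successive time intervals of length $\ve$. Linearizing at a
smoothed state is borrowed from Nash--Moser theory, the balance of $\ve$ against
$\ve^{-1}$ is that of Friedrichs' lemma, and retarded mollifiers were used by
{\sc Caffarelli--Kohn--Nirenberg} \cite{CKN} for the Navier--Stokes equations. We
also flatten the interface by a regularizing map, as in {\sc Lannes}
\cite{Lannes}. The treatment of the capillary term in the energy identity, the
weighted estimate away from the interface, and the reduction to zero initial data
follow \cite{TW}.

Section~\ref{sec:non} contains the main result and the enlarged system.
Section~\ref{sec:lin} gives the energy estimate and solves the linear problem. In
Section~\ref{sec:ret} we construct the approximate solutions and prove the
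theorem.

\section{Nonlinear Problems and Main Result}\label{sec:non}

\subsection{The Free Boundary Problem in a Fixed Domain}

Write $x'=(x_2,x_3)$, $v'=(v_2,v_3)$, and $\nabla'=(\p_2,\p_3)$. Let
$\Omega^\pm(t)=\{\pm(x_1-\varphi(t,x'))>0\}$ and set
\[
N:=(1,-\nabla'\varphi),\qquad \tau_1:=(\p_2\varphi,1,0),\qquad
\tau_2:=(\p_3\varphi,0,1).
\]
Like $\nabla\cdot H=0$, the relation $[H]\cdot N=0$ is a constraint on the initial
data (see Lemma~\ref{lem:equiv}). The boundary conditions are therefore
\begin{equation}\label{BC}
[p]=\fs\mathcal H(\varphi),\qquad [v]=0,\qquad [H]\cdot\tau_1=[H]\cdot\tau_2=0,
\qquad \p_t\varphi=v^+\cdot N,
\end{equation}
where $\mathcal H(\varphi):=\nabla'\cdot\big(\nabla'\varphi/|N|\big)$. We assume
that $\p_p\rho^\pm>0$ whenever $\rho^\pm$ lies in a given interval
$(\rho_*,\rho^*)$ with $\rho_*>0$. The unknown $U=(p,v,H,S)$ is a perturbation of
a piecewise constant state $\bar U=(\bar p,\bar v,\bar H,\bar S^\pm)$ with
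$\bar v_1=0$ and $\bar H_1\neq0$.

Put $\Omega^\pm:=\{\pm x_1>0\}$, $\Omega:=\Omega^+\cup\Omega^-$, and
$\Sigma:=\{x_1=0\}$. Smoothness and Sobolev norms on $\Omega$ always refer to the
two half-spaces separately, up to the boundary. A \emph{lift} of $\varphi$ is a
function $\Phi(t,x)$ that equals $\varphi$ on $\Sigma$, equals $x_1$ for large
$|x_1|$, and satisfies $\inf\p_1\Phi>0$. Replacing $U$ by $U(t,\Phi(t,x),x')$
carries the problem to $\Omega$ and turns the derivatives into
\[
\p_1^\Phi:=\frac{1}{\p_1\Phi}\p_1,\qquad
\p_j^\Phi:=\p_j-\frac{\p_j\Phi}{\p_1\Phi}\p_1\quad(j=0,2,3;\ \p_0:=\p_t).
\]
Let $\varphi_0$ be the initial interface. Fix $\chi\in C_0^\infty(\R)$ with
$\chi=1$ on $[-1,1]$ and $\|\chi'\|_{L^\infty}\|\varphi_0\|_{L^\infty}<1$. We call
$x_1+\chi(x_1)\varphi$ the \emph{standard lift}. By \emph{problem} (P) we mean
\eqref{MHD} and \eqref{BC}, written in the standard lift, with initial data
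$(U_0,\varphi_0)$. After the reflection $x_1\mapsto-x_1$ in $\Omega^-$, this is
the fixed-domain problem of \cite{TW}.

\subsection{Main Result}

Let $U_0-\bar U\in H^{m+3/2}(\Omega)$ and $\varphi_0\in H^{m+2}(\R^2)$. The
equations and the last condition in \eqref{BC} determine recursively the values
$U_{(\ell)}$ and $\varphi_{(\ell)}$ that $\p_t^\ell U$ and $\p_t^\ell\varphi$ must
take at $t=0$. In dimension $d$ one has $H^{s-i}\cdot H^{s-j}\subset H^{s-i-j}$
for $s>d/2$, $i,j\geq0$, and $i+j\leq s$. Induction, with $s=m+\frac12$ in
$\Omega$ and $s=m+1$ on $\Sigma$, gives (cf.~\cite[Lemma 4.2.1]{Met})
\begin{equation}\label{jets}
U_{(\ell)}\in H^{m+3/2-\ell}(\Omega),\qquad
\varphi_{(\ell)}\in H^{m+2-\ell}(\R^2)\qquad(1\leq\ell\leq m).
\end{equation}
The data are \emph{compatible up to order $m$} if, with these values, the other
conditions in \eqref{BC} and their first $m$ time derivatives hold at $t=0$.

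\begin{theorem}\label{thm:main}
Let $m\geq6$ be an integer. Assume that $U_0-\bar U\in H^{m+3/2}(\Omega)$ and
$\varphi_0\in H^{m+2}(\R^2)$ are compatible up to order $m$, and that
\begin{equation}\label{hyp}
\begin{gathered}
\rho_*<\inf_\Omega\rho(U_0)\leq\sup_\Omega\rho(U_0)<\rho^*,\qquad
\inf_\Sigma|H_0^\pm\cdot N_0|>0,\\
\nabla^{\Phi_0}\cdot H_0=0\ \text{ in }\Omega,\qquad
[H_0]\cdot N_0=0\ \text{ on }\Sigma,
\end{gathered}
\end{equation}
where $\Phi_0$ and $N_0$ are the standard lift and the normal of $\varphi_0$. Then
for some $T>0$ problem {\rm(P)} has a solution with
\[
U-\bar U\in H^{m-1}([0,T]\times\Omega),\qquad
(\varphi,\nabla'\varphi)\in H^{m-1}([0,T]\times\R^2).
\]
It is the only solution on $[0,T]$ for which these functions belong to $H^5$.
\end{theorem}

\begin{remark}
Under the same hypotheses and for $m\geq12$, \cite[Theorem 2.1]{TW} asserts
existence and uniqueness in $H^{m-6}$. Since $5\leq m-6\leq m-1$ in that range,
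Theorem~\ref{thm:main} contains it. We do not claim that our exponents are
optimal.
\end{remark}

\subsection{An Enlarged System}

From now on $U=(p,v,H,\theta,S)\in\R^9$, where $\theta=0$ in $\bar U$ and $U_0$.
The \emph{enlarged system} is \eqref{MHD} with the induction equation replaced by
\begin{equation}\label{GLM}
D_tH-(H\cdot\nabla)v+H\,\nabla\cdot v+\nabla\theta=0,\qquad
D_t\theta+\nabla\cdot H=0.
\end{equation}
With $\e_j$ denoting the standard basis vectors, its boundary conditions are
\begin{equation}\label{BCe}
[(p,v,H,\theta)]=\fs\mathcal H(\varphi)\,\e_1,\qquad \p_t\varphi=v^+\cdot N.
\end{equation}
The system has the symmetric form $\sum_{j=0}^3A_j(U)\p_jU=0$, where
$A_0=\diag\big((\rho c^2)^{-1},\rho I_3,I_3,1,1\big)$ and
$\sum_{j=1}^3\xi_jA_j=(v\cdot\xi)A_0+\diag(B(H,\xi),0)$ with
\[
B(H,\xi):=\begin{pmatrix}
0&\xi^\top&0&0\\
\xi&0&\xi\otimes H-(H\cdot\xi)I_3&0\\
0&H\otimes\xi-(H\cdot\xi)I_3&0&\xi\\
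0&0&\xi^\top&0
\end{pmatrix}.
\]
\emph{The matrix $B(H,\xi)$ is invertible if $H\cdot\xi\neq0$.} Indeed, let
$(q,u,h,\vartheta)$ be in its kernel. The outer rows give
$\xi\cdot u=\xi\cdot h=0$, and the inner rows then read
$(q+H\cdot h)\xi=(H\cdot\xi)h$ and $\vartheta\xi=(H\cdot\xi)u$. So $u$ and $h$ are
both orthogonal and parallel to $\xi$. Hence $u=h=0$, and then $q=\vartheta=0$.

Given a lift $\Phi$, put $Z:=(U,\p_t\Phi,\nabla\Phi)$ and $N:=(1,-\nabla'\Phi)$.
After multiplication by $\p_1\Phi$, the enlarged system becomes $L(Z)U=0$ in
$\Omega$, where $L(Z):=\sum_{j=0}^3\A_j(Z)\p_j$ and
\[
\A_1(Z):=(v\cdot N-\p_t\Phi)A_0+\diag(B(H,N),0),\qquad
\A_j(Z):=\p_1\Phi\,A_j\quad(j\neq1).
\]
Whenever \eqref{BCe} holds, we have
\begin{equation}\label{A1}
\A_1(Z)|_{x_1=+0}=\A_1(Z)|_{x_1=-0}=\diag(B(H,N),0).
\end{equation}

The two problems are related by the following identities.

\begin{lemma}\label{lem:id}
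Let $v$ and $H$ be $C^2$ on one side of a $C^2$ interface, with
$\p_t\varphi=v\cdot N$, and let $R:=D_tH-(H\cdot\nabla)v+H\,\nabla\cdot v$. Then
\begin{equation}\label{ids}
(D_t+\nabla\cdot v)(\nabla\cdot H)=\nabla\cdot R,\qquad
\p_t(H\cdot N)+\nabla'\cdot\big((H\cdot N)v'\big)=R\cdot N,
\end{equation}
where the second identity is between traces, viewed as functions of $(t,x')$.
\end{lemma}

\begin{proof}
The first identity follows by expanding $\nabla\cdot R$. For the second, let
$\bar\p_i=\p_i+\p_i\varphi\,\p_1$ $(i=0,2,3)$ be the derivatives of traces and
$\bar\nabla=(\bar\p_2,\bar\p_3)$. On the interface,
\[
D_t=\bar\p_0+v'\cdot\bar\nabla,\qquad
H\cdot\nabla=H'\cdot\bar\nabla+(H\cdot N)\p_1,\qquad
\nabla\cdot v=\bar\nabla\cdot v'+N\cdot\p_1v.
\]
Differentiating $\p_t\varphi=v\cdot N$ gives $D_tN_i=-N\cdot\bar\p_iv$ for
$i=2,3$. Hence $R\cdot N=D_t(H\cdot N)+(H\cdot N)\bar\nabla\cdot v'$.
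\end{proof}

\begin{lemma}\label{lem:equiv}
Let $\varphi$ and $U-\bar U$ be $C^2$ on each side, with derivatives up to order
two in $L^2\cap L^\infty$, and let the initial data satisfy \eqref{hyp}. Then
$(U,\varphi)$ solves the enlarged problem if and only if $\theta\equiv0$ and
\eqref{MHD}, \eqref{BC} hold. In that case $\nabla\cdot H=0$ and $[H]=0$.
\end{lemma}

\begin{proof}
If \eqref{MHD} and \eqref{BC} hold, then $R=0$. By \eqref{ids}, $\nabla\cdot H$
and $[H]\cdot N$ solve homogeneous transport equations with zero data, so they
vanish. This gives \eqref{GLM}--\eqref{BCe} with $\theta=0$.

Conversely, assume \eqref{GLM}--\eqref{BCe}. Then $R=-\nabla\theta$ and
$d:=\nabla\cdot H=-D_t\theta$. Therefore
\[
D_td+\Delta\theta=-d\,\nabla\cdot v,\qquad
D_t\p_i\theta+\p_id=-\p_iv\cdot\nabla\theta,
\]
and $w:=d^2+|\nabla\theta|^2$ satisfies
$|D_tw+2\nabla\cdot(d\,\nabla\theta)|\leq Cw$. Since $D_t$ is tangent to the
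interface and $[\theta]=0$, we have $[d]=0$. Since $[v]=[H]=0$, the second
identity in \eqref{ids} gives $[\nabla\theta\cdot N]=0$. So the boundary terms
cancel when we integrate over the two regions, which move with the fluid. As $w=0$
initially, Gr\"onwall's inequality gives $w\equiv0$. Thus $D_t\theta=0$ and
$\theta\equiv0$.
\end{proof}

\subsection{Notation and Calculus Inequalities}

Let $\Omega_t:=(-\infty,t)\times\Omega$, and define $\Omega_t^\pm$ and $\Sigma_t$
likewise. We write $\|\cdot\|_{s,t}$ for the norm of $H^s(\Omega_t)$ or
$H^s(\Omega^+_t)$, and $|\cdot|_{s,t}$ for that of $H^s(\Sigma_t)$. We put
$H^\infty:=\bigcap_sH^s$, $\p:=(\p_t,\nabla)$, and $\ptan:=(\p_t,\nabla')$; on
$\Sigma$, $\p$ means $\ptan$. A derivative $\p^\alpha$ is \emph{tangential} if it
contains no $\p_1$. A function \emph{vanishes in the past} if it is zero for
$t<0$. The notation $A\lesssim B$ means $A\leq CB$.

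Let $\mathcal O_t$ be $\Omega_t^\pm$ or $\Sigma_t$. By translation invariance, the
constants in the Sobolev, trace, and Moser inequalities on $\mathcal O_t$ do not
depend on $t$. The Moser inequalities state that, for smooth $G$ and
$|\alpha|+|\beta|\leq s$,
\begin{equation}\label{Moser}
\begin{aligned}
\|\p^\alpha f\,\p^\beta g\|_{L^2}
&\lesssim\|f\|_{L^\infty}\|g\|_{H^s}+\|f\|_{H^s}\|g\|_{L^\infty},\\
\|G(f)-G(0)\|_{H^s}&\leq C(\|f\|_{L^\infty})\|f\|_{H^s}.
\end{aligned}
\end{equation}
With Leibniz's rule they give the commutator estimate, for $|\alpha|\leq s$,
$s\geq1$, and $j=0,1$,
\begin{equation}\label{comm}
\|[\p^\alpha,f]g\|_{H^j}\lesssim\|\p f\|_{L^\infty}\|g\|_{H^{s+j-1}}
+\|\p f\|_{H^{s+j-1}}\|g\|_{L^\infty}.
\end{equation}

Fix $\mu\in C_0^\infty((1,2))$ with $\mu\geq0$ and $\int\mu=1$. On $\Omega^\pm$
define the \emph{retarded mollifier}
\[
\Sm_\ve f(t,x):=\int_{\R^4}f(t-\ve y_0,\,x_1\pm\ve y_1,\,x'-\ve y')
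\prod_{i=0}^3\mu(y_i)\dd y,
\]
and on $\Sigma$ use the same formula without $x_1$ and $y_1$. The values of $f$ up
to time $t$ determine $\Sm_\ve f$ up to time $t+\ve$. For $0<\ve\leq1$,
\begin{equation}\label{S}
\|\Sm_\ve f\|_{H^{s+j}(\mathcal O_{t+\ve})}\lesssim\ve^{-j}\|f\|_{H^s(\mathcal O_t)},
\qquad
\|f-\Sm_\ve f\|_{L^\infty(\mathcal O_t)}\lesssim\ve\|\p f\|_{L^\infty(\mathcal O_t)}.
\end{equation}

We extend a function $g$ from $\Sigma_t$ to $\Omega_t$ by
$\E g:=\chi(x_1)\Sm_{|x_1|}g$. The operator $\E$ uses no future values, commutes
with $\ptan$, is bounded on $W^{s,\infty}$, and satisfies $\E g|_\Sigma=g$. For
integers $s\geq0$,
\begin{equation}\label{E1}
\|\E g\|_{s+1,t}\lesssim|g|_{s+1/2,t}.
\end{equation}
To see this, extend $g$ to all times and take the Fourier transform in $(t,x')$.
Then $\E$ is multiplication by $\chi(x_1)\phi(|x_1|\xi)$ with $\phi$ in the
Schwartz class, and the $j$th derivative of this factor in $x_1$ has
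$L^2(\R_\pm)$ norm $O((1+|\xi|)^{j-1/2})$. If $g$ vanishes in the past and
$t\leq1$, then $|g|_{0,t}\leq|\p_tg|_{0,t}$, and so
\begin{equation}\label{E2}
\|\E g\|_{s+1,t}\lesssim|\ptan g|_{s-1/2,t}\qquad(s\geq1).
\end{equation}

\section{Unique Solvability of the Linear Problem}\label{sec:lin}

Let $0<T\leq1$. For $V\in\R^9$, write $W:=(V_1,\dots,V_8)$ and let
$u:=(V_2,V_3,V_4)$ be the velocity part. With $L:=\sum_{j=0}^3\A_j\p_j$ and
$\T:=\p_t+b\cdot\nabla'$, consider
\begin{equation}\label{LP}
\left\{
\begin{aligned}
&LV=F&&\text{in }\Omega_T,\\
&[W]=\fs J\,\nabla'\cdot(M\nabla'\psi+r)\,\e_1,\qquad
\T\psi=J(\nu\cdot u^+)+g\quad&&\text{on }\Sigma_T,\\
&(V,\psi)=0&&\text{for }t<0.
\end{aligned}\right.
\end{equation}
The problem of interest has $J=I$. In this section we also allow $J=0$ and
$J=e^{\delta\Delta'}$, where $\delta>0$ and $\Delta'=\p_2^2+\p_3^2$. We call the
coefficients \emph{$K$-admissible} if the following holds for $0\leq t\leq T$.
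\begin{itemize}
\item[(i)] The $\A_j$ are symmetric and block diagonal with respect to
$\R^8\times\R$, and $M$ is a symmetric $2\times2$ matrix. The $W^{1,\infty}$ norms
of $\A_j$, $M$, and $b$ are at most $K$. Moreover $\A_0\geq K^{-1}I$ and
$M\geq K^{-1}I$.
\item[(ii)] Both traces of $\A_1$ on $\Sigma$ equal $\diag(B,0)$, where
$|B^{-1}|\leq K$ and $B\e_1=(0,\nu,0,0)^\top$ with $\nu\in\R^3$, $\nu_1=1$.
\end{itemize}

\begin{theorem}\label{thm:lin}
Let the coefficients be admissible, with bounded derivatives of all orders. If
$F,r,g\in H^\infty$ vanish in the past, then \eqref{LP} with $J=I$ has a unique
solution $(V,\psi)\in H^\infty(\Omega_T)\times H^\infty(\Sigma_T)$.
\end{theorem}

\subsection{A Priori Estimate}

We state the estimate in terms of the errors made in differentiating the problem.
In this form it serves for linear existence, for the nonlinear bound, and for
uniqueness. Set
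\[
\N_s(t)^2:=\|V\|_{s,t}^2+|\nabla'\psi|_{s,t}^2.
\]

\begin{proposition}\label{pro:energy}
Let $s\geq1$ and let the coefficients be $K$-admissible. Let
$V\in H^{s+1}(\Omega_T)$ and $\psi\in H^{s+2}(\Sigma_T)$ vanish in the past.
Suppose that for each tangential $\p^\alpha$ with $|\alpha|\leq s$,
\begin{equation}\label{BCa}
[\p^\alpha W]=\fs J\,\nabla'\cdot(M\nabla'\p^\alpha\psi+r_\alpha)\,\e_1,\qquad
\T\p^\alpha\psi=J(\nu\cdot\p^\alpha u^++\kappa_\alpha|_\Sigma)+g_\alpha,
\end{equation}
where $r_\alpha,g_\alpha\in H^1(\Sigma_T)$ and $\kappa_\alpha\in H^1(\Omega_T^+)$
vanish in the past. Put
\[
\mathcal R_s(t):=\sum_{|\alpha|\leq s}\|L\p^\alpha V\|_{0,t}
+\sum_{|\alpha|\leq s,\ \alpha_1=0}
\big(|(r_\alpha,g_\alpha)|_{1,t}+\|\kappa_\alpha\|_{1,t}\big).
\]
Then $\N_s(t)^2\leq C\int_0^t\mathcal R_s(\tau)^2\dd\tau$ for $0\leq t\leq T$,
where $C$ depends only on $K$, $s$, and $\fs$.
\end{proposition}

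\begin{proof}
Let $\mathcal Q:=\N_s(t)^2+\mathcal R_s(t)^2$. If $Y\in H^1(\Omega_T)$ vanishes in
the past, integrating $2LY\cdot Y$ by parts gives
\begin{equation}\label{basic}
\int_\Omega(\A_0Y\cdot Y)(t)\dd x-\int_{\Sigma_t}[\A_1Y\cdot Y]
\lesssim\|Y\|_{0,t}^2+\|LY\|_{0,t}^2.
\end{equation}
We also use that a function $f$ vanishing in the past satisfies
\begin{equation}\label{time}
\|f(t)\|_{L^2(\Omega)}\leq\|\p_tf\|_{0,t},
\end{equation}
and likewise on $\Sigma$.

\smallskip\noindent\emph{Step 1. Tangential derivatives.}
Let $\p^\alpha$ be tangential. Extend $\kappa_\alpha$ evenly in $x_1$, and take
$Y=\p^\alpha V+\kappa_\alpha\e_2$. The right-hand side of \eqref{basic} is
$O(\mathcal Q)$. Among the first eight components of $Y$, only $Y_1$ jumps. Since
$B$ is symmetric and $\nu_1=1$, condition (ii) gives
\[
[\A_1Y\cdot Y]=[Y_1]\,(0,\nu,0,0,0)^\top\cdot(Y^++Y^-)
=2[\p^\alpha V_1]\,(\nu\cdot\p^\alpha u^++\kappa_\alpha).
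\]
Put $\eta:=\nabla'\p^\alpha\psi$. Using \eqref{BCa} and the self-adjointness of
$J$ on $L^2(\R^2)$, and integrating by parts first in $x'$ and then along $\T$, we
find
\begin{align*}
\int_{\Sigma_t}[\A_1Y\cdot Y]
&=2\fs\int_{\Sigma_t}\nabla'\cdot(M\eta+r_\alpha)\,(\T\p^\alpha\psi-g_\alpha)\\
&=-2\fs\int_{\Sigma_t}(M\eta+r_\alpha)\cdot\T\eta+O(\mathcal Q)
=-\fs\int_\Sigma\big((M\eta+2r_\alpha)\cdot\eta\big)(t)\dd x'+O(\mathcal Q).
\end{align*}
Insert this into \eqref{basic}, and apply \eqref{time} to $r_\alpha$ and
$\kappa_\alpha$. As $\A_0$ and $M$ are positive definite,
\begin{equation}\label{tan}
\|\p^\alpha V(t)\|_{L^2(\Omega)}^2+\|\nabla'\p^\alpha\psi(t)\|_{L^2(\Sigma)}^2
\lesssim\mathcal Q.
\end{equation}

\smallskip\noindent\emph{Step 2. The entropy and the interior.}
Let $|\alpha|\leq s$ and $\sigma:=\min(|x_1|,1)$. For $Y=\p^\alpha V_9\,\e_9$ and
for $Y=\sigma\p^\alpha V$, the boundary term in \eqref{basic} is zero. Hence
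\begin{equation}\label{int}
\|\p^\alpha V_9(t)\|_{L^2(\Omega)}^2+\|\sigma\p^\alpha V(t)\|_{L^2(\Omega)}^2
\lesssim\mathcal Q.
\end{equation}

\smallskip\noindent\emph{Step 3. Normal derivatives.}
We have $|\A_1-\diag(B,0)|\lesssim\sigma$ and $|B^{-1}|\leq K$. So for
$|\beta|\leq s-1$, pointwise in $\Omega$,
\[
|\p_1\p^\beta W|\lesssim|L\p^\beta V|+|\ptan\p^\beta V|+\sigma|\p_1\p^\beta V|.
\]
By \eqref{time},
$\|L\p^\beta V(t)\|_{L^2(\Omega)}\lesssim\|L\p_t\p^\beta V\|_{0,t}+\|V\|_{s,t}$.
The second term on the right has one normal derivative fewer than the left-hand
side, and the third is controlled by \eqref{int}. Starting from \eqref{tan},
induction on $\alpha_1$ therefore gives
$\|\p^\alpha V(t)\|^2_{L^2(\Omega)}\lesssim\mathcal Q$ for all $|\alpha|\leq s$.
Together with \eqref{tan}, this says that
$\frac{\mathrm d}{\mathrm dt}\N_s^2\lesssim\N_s^2+\mathcal R_s^2$. Gr\"onwall's
inequality completes the proof.
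\end{proof}

\begin{corollary}\label{cor:lin}
Let $s\geq1$, and let the coefficients be $K$-admissible and belong to
$W^{s+1,\infty}$. Every solution $(V,\psi)\in H^{s+1}\times H^{s+2}$ of \eqref{LP},
with sources vanishing in the past, satisfies
\begin{equation}\label{lin.est}
\N_s(t)^2\leq C\int_0^t\big(\|F\|_{s,\tau}^2+|(r,g)|_{s+1,\tau}^2\big)\dd\tau,
\end{equation}
where $C$ depends only on $K$, $s$, $\fs$, and the $W^{s+1,\infty}$ norms of the
coefficients.
\end{corollary}

\begin{proof}
Regard $\nu$ as independent of $x_1$. Then \eqref{BCa} holds with
\[
r_\alpha=\p^\alpha r+[\p^\alpha,M]\nabla'\psi,\qquad
\kappa_\alpha=[\p^\alpha,\nu]\cdot u,\qquad
g_\alpha=\p^\alpha g-[\p^\alpha,b]\cdot\nabla'\psi.
\]
By Leibniz's rule, $\mathcal R_s\lesssim\N_s+\|F\|_{s,t}+|(r,g)|_{s+1,t}$. Apply
Proposition~\ref{pro:energy} and Gr\"onwall's inequality.
\end{proof}

\subsection{Existence of Solutions}

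We use the following classical result of {\sc Lax--Phillips} \cite{LP} and
{\sc Rauch--Massey} \cite{RM}.

\begin{lemma}\label{lem:RM}
Let $P=\sum_{j=0}^3P_j\p_j$ have smooth symmetric coefficients on
$[0,T]\times\overline{\Omega^+}$ that are constant for large $|x|$. Assume that
$P_0$ is positive definite and that $P_1$ is invertible on $\Sigma$. Let $\Pi$ be
a subspace which, at each boundary point, is maximal among the subspaces on which
$-P_1Y\cdot Y\geq0$. Then for every $F\in H^\infty(\Omega_T^+)$ vanishing in the
past there is $Y\in H^\infty(\Omega_T^+)$, vanishing in the past, with $PY=F$ and
$Y|_\Sigma\in\Pi$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Uniqueness follows from \eqref{lin.est} and the equation for $\psi$. For
existence, let $0<\delta\leq1$, and fix $\omega\in C_0^\infty(\R^3;[0,1])$ equal
to $1$ near the origin. Take $J=e^{\delta\Delta'}$, and on each side replace
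$\A_j(t,x)$ by $\A_j(\omega(\delta x)t,\omega(\delta x)x)$, changing $\nu$
accordingly. The new matrices are constant for large $|x|$. They are admissible
and bounded with all derivatives, uniformly in $\delta$.

\smallskip\noindent\emph{Step 1. The problem $LV=F$, $[W]=0$.}
The component $V_9$ solves a scalar transport equation whose vector field is
tangent to $\Sigma$, and is found by the method of characteristics. After
reflecting $\Omega^-$, the pair $(W^+,W^-)$ solves a system in $\Omega^+$ with
boundary matrix $\diag(B,-B)$. This matrix has eight positive and eight negative
eigenvalues, and its quadratic form vanishes on the eight-dimensional space
$\Pi=\{W^+=W^-\}$. So Lemma~\ref{lem:RM} gives a solution in $H^\infty$. By
\eqref{lin.est} with $J=0$ and $\psi=r=g=0$,
\begin{equation}\label{trans}
\|V\|_{s,t}^2\lesssim\int_0^t\|F\|_{s,\tau}^2\dd\tau\qquad(s\geq1).
\end{equation}

\smallskip\noindent\emph{Step 2. Fixed $\delta$.}
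Given $V\in H^\infty(\Omega_T)$ vanishing in the past, solve
$\T\tilde\psi=J(\nu\cdot u)+\chi(x_1)g$ in $\Omega_T^+$, with $\tilde\psi=0$ in the
past and $x_1$ as a parameter. Set
\[
\psi:=\tilde\psi|_\Sigma,\qquad h:=\fs J\,\nabla'\cdot(M\nabla'\psi+r),\qquad
\Lambda V:=\mathbf 1_{\{x_1>0\}}(\E h)\,\e_1.
\]
The map $\Lambda$ is affine. To bound its linear part, let $r=g=0$. Since $J$ is
smoothing in $x'$, the energy estimate for $\T$ gives
$\|(\nabla')^j\tilde\psi\|_{s,t}\leq C_{\delta,s,j}\|V\|_{s,t}$ for all $j$. The
equation then gives the same bound for $\p_t(\nabla')^j\tilde\psi$. By the trace
theorem and \eqref{E2},
\[
\|\Lambda V\|_{s+1,t}\lesssim|\ptan h|_{s-1/2,t}\leq C_{\delta,s}\|V\|_{s,t}.
\]
Return to general $r$ and $g$. Starting from $V^0=0$, use Step 1 to solve
$LV^{n+1}=F-L\Lambda V^n$, $[W^{n+1}]=0$. By \eqref{trans},
\[
\|V^{n+1}-V^n\|_{s,t}^2\leq C_{\delta,s}\int_0^t\|V^n-V^{n-1}\|_{s,\tau}^2\dd\tau,
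\]
so $V^n$ converges in every $H^s$ to some $V$. As $V$ and $V+\Lambda V$ have the
same velocity part, $(V+\Lambda V,\psi)$ solves \eqref{LP}.

\smallskip\noindent\emph{Step 3. The limit $\delta\to0$.}
By \eqref{lin.est} and the equation for $\psi$, the solutions of Step 2 are
bounded in every $H^s$, uniformly in $\delta$. On each compact set the modified
coefficients eventually equal the original ones, and $J\to I$ strongly. A weak
limit therefore solves \eqref{LP} with $J=I$.
\end{proof}

\section{Retarded Approximation}\label{sec:ret}

Assume the hypotheses of Theorem~\ref{thm:main}, and put $k:=m-1\geq5$. We alter
$\rho^\pm$ and $c^\pm$ outside a neighbourhood of the closure of the range of
$U_0$, so that they are smooth and positive everywhere. Then $\A_j(Z)$ is defined
for all $Z$. The solution will stay in that neighbourhood.

\subsection{Reduction to Zero Initial Data}

\begin{lemma}\label{lem:app}
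There are $U^a\in\bar U+H^{k+1}(\R\times\Omega)$ and
$\varphi^a\in H^{k+3}(\R\times\Sigma)$ that take the initial data, satisfy
\eqref{BCe} for all $t\in\R$, and are such that
\[
f^a:=-\mathbf 1_{\{t>0\}}L(Z^a)U^a\in H^k(\R\times\Omega),
\]
where $Z^a:=(U^a,\p\Phi^a)$ and $\Phi^a:=x_1+\chi(x_1)\varphi^a$.
\end{lemma}

\begin{proof}
Write $f=O_j$ if $\p_t^\ell f|_{t=0}=0$ for all $\ell<j$. By \eqref{jets} and the
inverse trace theorem \cite[Chapter 4]{LM}, there are $U\in\bar U+H^{m+2}$, with
$\theta=0$, and $\varphi^a\in H^{m+2}$ whose time derivatives of order
$\ell\leq m$ at $t=0$ are $U_{(\ell)}$ and $\varphi_{(\ell)}$. Let $N$ be the
normal of $\varphi^a$. Make three corrections in turn:
\begin{itemize}
\item add $\chi(x_1)[v']$ to $v'$ in $\Omega^-$;
\item add $\chi(x_1)(\p_t\varphi^a-v^\pm|_\Sigma\cdot N)$ to $v_1$ in $\Omega^\pm$;
\item add $\chi(x_1)([p]-\fs\mathcal H(\varphi^a))$ to $p$ in $\Omega^-$.
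\end{itemize}
The first two lie in $H^{m+1}$ and the third in $H^m$. All are $O_m$ by
compatibility. Now the conditions on $p$, $v$, and $\varphi^a$ in \eqref{BCe} hold
exactly, and \eqref{MHD}, written with the lift $\Phi^a$ near $t=0$, holds up to
$O_{m-1}$. In particular $R=O_{m-1}$ in Lemma~\ref{lem:id}.

Differentiate \eqref{ids} repeatedly in time and use \eqref{hyp}. By induction,
$\nabla^{\Phi^a}\cdot H=O_m$ and $[H]\cdot N=O_m$. Since also
$[H]\cdot\tau_i=O_m$, we get $[H]=O_m$. Add $\chi(x_1)[H]$ to $H$ in $\Omega^-$ and
call the result $U^a$. Then \eqref{BCe} holds, and $L(Z^a)U^a$ lies in $H^{m-1}$
and is $O_{m-1}$. It therefore remains in $H^{m-1}$ when set to zero for $t<0$.
\end{proof}

We look for $(V,\psi)$ vanishing in the past such that
\[
U=U^a+V,\qquad\varphi=\varphi^a+\psi,\qquad\Phi=\Phi^a+\Psi,\qquad\Psi:=\E\psi,
\]
solve the enlarged problem. To write the boundary conditions, let
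\begin{alignat*}{2}
X_1&:=\nabla'\varphi\ \text{ on }\Sigma,\qquad&
G_1(\zeta)&:=\zeta/\sqrt{1+|\zeta|^2},\\
X_2&:=(v,\nabla'\Phi)\ \text{ in }\Omega^+,\qquad&
G_2(v,\zeta)&:=v_1-v'\cdot\zeta.
\end{alignat*}
Define $X_i^a$ in the same way from $(U^a,\varphi^a)$, and put $Y_i:=X_i-X_i^a$.
Thus $Y_1=\nabla'\psi$ and $Y_2=(u,\nabla'\Psi)$. It suffices to solve
\begin{equation}\label{NP}
\left\{
\begin{aligned}
&L(Z)V=F(Z):=f^a-\big(L(Z)-L(Z^a)\big)U^a,\\
&[W]=\fs\nabla'\cdot\big(G_1(X_1)-G_1(X_1^a)\big)\e_1,\qquad
\p_t\psi=\big(G_2(X_2)-G_2(X_2^a)\big)\big|_\Sigma.
\end{aligned}\right.
\end{equation}

\subsection{The Scheme}

Let $0<\ve\leq1$, and write $\mathring f:=\Sm_\ve f$. For $X=X^a+Y$ we replace
$G(X)-G(X^a)$ by its linearization at the mollified state,
\[
G^\ve:=G(\mathring X)-G(\mathring X^a)+G'(\mathring X)(Y-\mathring Y).
\]
In the interior we mollify the state, and correct $\A_1$ so that the structure
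\eqref{A1} survives. Thus $L^\ve:=\sum_j\A_j^\ve\p_j$, where
$\A_j^\ve:=\A_j(\mathring Z)$ for $j\neq1$ and
\begin{equation}\label{Aeps}
\A_1^\ve:=\A_1(\mathring Z)
+\E\Big(\diag\big(B(\mathring H,\mathring N),0\big)\big|_{x_1=+0}
-\A_1(\mathring Z)\big|_{x_1=\pm0}\Big)\quad\text{in }\Omega^\pm.
\end{equation}
The approximate problem, for $(V,\psi)$ vanishing in the past, is
\begin{equation}\label{AP}
L^\ve V=\Sm_\ve F(Z),\qquad [W]=\fs(\nabla'\cdot G_1^\ve)\,\e_1,\qquad
\p_t\psi=G_2^\ve|_\Sigma.
\end{equation}
Since $G_2'(\mathring X_2)Y_2=\mathring N\cdot u-\mathring v'\cdot\nabla'\Psi$,
this has the form \eqref{LP} with $J=I$ and
\begin{equation}\label{coef}
\begin{gathered}
M=G_1'(\mathring X_1),\qquad b=\mathring v'|_{x_1=+0},\qquad
\nu=\mathring N|_{x_1=+0},\\
r=G_1^\ve-G_1'(\mathring X_1)Y_1,\qquad
g=\big(G_2^\ve-G_2'(\mathring X_2)Y_2\big)\big|_\Sigma.
\end{gathered}
\end{equation}
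All the coefficients and sources involve only mollified quantities. \emph{They are
therefore determined up to time $t+\ve$ by $(V,\psi)$ up to time $t$}. The sources
vanish in the past. The matrix $M$ is the Hessian of $\sqrt{1+|\zeta|^2}$ at
$\mathring X_1$, so it is symmetric and $M\geq(1+|\mathring X_1|^2)^{-3/2}I$.

\subsection{Uniform Estimate}

The next lemma is the reason that no derivative is lost in \eqref{AP}.

\begin{lemma}\label{lem:key}
Let $G$ be smooth, and let all norms be taken on $\Omega_t^+$, or all on
$\Sigma_t$. Suppose that $\|X^a-\bar X\|_{H^{k+1}}+\|Y\|_{H^k}\leq K$ for some
constant vector $\bar X$. Then
\[
\|G^\ve\|_{H^k}\leq C,\qquad
\|\p^\alpha G^\ve-G'(\mathring X)\p^\alpha Y\|_{H^1}\leq C\quad(|\alpha|\leq k),
\]
with $C$ independent of $\ve$ and $t$.
\end{lemma}

\begin{proof}
The first bound, and with it the case $\alpha=0$, follows from
$H^k\subset W^{1,\infty}$, \eqref{Moser}, and \eqref{S}. If
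$\p^\alpha=\p^\beta\p_i$, then
\begin{align*}
\p^\alpha G^\ve-G'(\mathring X)\p^\alpha Y
={}&[\p^\beta,G'(\mathring X)]\p_i\mathring X
+\big\{G'(\mathring X)\p^\alpha\mathring X^a-\p^\alpha G(\mathring X^a)\big\}\\
&+[\p^\alpha,G'(\mathring X)](Y-\mathring Y).
\end{align*}
The first term is bounded in $H^1$ by \eqref{comm} with $s=k-1$. The second is
bounded in $H^1$ because $X^a-\bar X\in H^{k+1}$. By \eqref{comm} with $s=k$,
\eqref{Moser}, and \eqref{S}, the $H^1$ norm of the third is at most a constant
times
\[
\|Y-\mathring Y\|_{H^k}+\|\mathring X-\bar X\|_{H^{k+1}}\|Y-\mathring Y\|_{L^\infty}
\lesssim1+\ve^{-1}\ve.\qedhere
\]
\end{proof}

\begin{proposition}\label{pro:unif}
There are $T>0$ and $C>0$ such that, for every $\ve=T/n$ with $n$ a positive
integer, \eqref{AP} has a solution
$(V,\psi)\in H^\infty(\Omega_T)\times H^\infty(\Sigma_T)$ with
$\N_k(T)+\|\Psi\|_{k+1,T}\leq C$. The constant $C$ does not change when $T$ is
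decreased.
\end{proposition}

\begin{proof}
Let $T\leq\frac12$. The constants below do not depend on $\ve$, $t$, or $T$. In
Steps 1 and 2, $(V,\psi)$ is an $H^\infty$ solution of \eqref{AP} up to a time
$t\in[0,T]$, and $\N_k(t)\leq1$.

\smallskip\noindent\emph{Step 1. The coefficients.}
By \eqref{E1}, $\|\nabla'\Psi\|_{k,t}\lesssim|\nabla'\psi|_{k,t}\leq1$. So
Lemma~\ref{lem:key} applies to both $G_1^\ve$ and $G_2^\ve$. The last equation in
\eqref{AP} and the trace theorem give $|\p_t\psi|_{k-1/2,t}\lesssim1$, and then
\eqref{E2} gives
\begin{equation}\label{Psi}
\|\Psi\|_{k+1,t}\lesssim1.
\end{equation}
Let $\bar Z$ be the value of $Z$ for $U=\bar U$ and $\Phi=x_1$. Then
$\|Z-\bar Z\|_{k,t}\lesssim1$. The argument of $\E$ in \eqref{Aeps} vanishes at
$\bar Z$. So \eqref{Moser}, \eqref{S}, the trace theorem, and \eqref{E1} yield
\begin{equation}\label{bounds}
\|\A_j^\ve-\A_j(\bar Z)\|_{k,t+\ve}+\|\Sm_\ve F(Z)\|_{k,t+\ve}\lesssim1.
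\end{equation}
Up to time $t+\ve$, the same inequalities show that the coefficients have bounded
derivatives of all orders and that the sources are in $H^\infty$, with higher
norms depending on $\ve$.

The functions $Z$ and $X_1$ are uniformly bounded in $W^{1,\infty}$, and $Z=Z^a$
at time zero. Since $\ve\leq T$,
\[
|\mathring Z(\tau,x)-Z^a(0,x)|\lesssim T\qquad(0\leq\tau\leq t+\ve).
\]
At time zero, $\p_1\Phi^a$ and $|H_0\cdot N_0|$ have positive lower bounds. Hence,
for small $T$, the matrix $\A_0^\ve$ is uniformly positive and
$B(\mathring H,\mathring N)|_{x_1=+0}$ is uniformly invertible. By \eqref{Aeps}
and \eqref{coef}, the coefficients are $K$-admissible on $[0,t+\ve]$ with a fixed
$K$.

\smallskip\noindent\emph{Step 2. The energy.}
By \eqref{bounds} and \eqref{comm},
\[
\|L^\ve\p^\alpha V\|_{0,t}\leq\|\p^\alpha\Sm_\ve F(Z)\|_{0,t}
+\sum_j\|[\p^\alpha,\A_j^\ve]\p_jV\|_{0,t}\lesssim1\qquad(|\alpha|\leq k).
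\]
Applying a tangential $\p^\alpha$ to the boundary conditions in \eqref{AP} gives
\eqref{BCa} with $J=I$ and
\[
r_\alpha=\p^\alpha G_1^\ve-G_1'(\mathring X_1)\p^\alpha Y_1,\qquad
\kappa_\alpha=\p^\alpha G_2^\ve-G_2'(\mathring X_2)\p^\alpha Y_2,\qquad g_\alpha=0.
\]
These vanish in the past and are bounded in $H^1$ by Lemma~\ref{lem:key}. Thus
$\mathcal R_k(t)\lesssim1$, and Proposition~\ref{pro:energy} gives
$\N_k(t)^2\leq C_0t$. Take $T$ so small that $C_0T\leq\frac14$. We have shown that
\begin{equation}\label{boot}
\N_k(t)\leq1\quad\Longrightarrow\quad\N_k(t)\leq\tfrac12.
\end{equation}

\smallskip\noindent\emph{Step 3. Construction.}
Suppose that a solution exists up to time $j\ve<T$, with
$\N_k(j\ve)\leq\frac12$. For $j=0$ this is the zero function. By Step 1 and
Theorem~\ref{thm:lin}, the linear problem whose coefficients and sources it
determines has an $H^\infty$ solution up to time $(j+1)\ve$. By uniqueness, this
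solution extends the given one, and so it solves \eqref{AP}. Since $\N_k$ is
continuous in $t$, \eqref{boot} gives $\N_k((j+1)\ve)\leq\frac12$. After $n$ steps
we reach $T$, and \eqref{Psi} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\noindent\textbf{Existence.}
Let $n\to\infty$ in Proposition~\ref{pro:unif}. Along a subsequence, $V$ and
$\nabla'\psi$ converge weakly in $H^k$, and $\Psi$ converges weakly in $H^{k+1}$.
By compact embedding, $V$ and $\p\Psi$ converge in $C^1_{\rm loc}$, up to $\Sigma$
from each side. We keep the same letters for the limits.

By \eqref{S}, the mollified quantities converge locally uniformly to the same
limits as the unmollified ones. Hence $G_i^\ve\to G_i(X_i)-G_i(X_i^a)$ locally
uniformly, and the boundary conditions in \eqref{NP} hold. So $(U,\varphi)$
satisfies \eqref{BCe}, and therefore \eqref{A1}, for all $t<T$. It follows that
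the argument of $\E$ in \eqref{Aeps} tends to zero locally uniformly. So does its
extension, since $\E$ averages over bounded sets. The interior equation in
\eqref{NP} follows.

We have $|Z(t,x)-Z^a(0,x)|\lesssim T$ on $[0,T]$. For small $T$, then, $U$ stays
where $\rho$ and $c$ were not altered, the inequalities in \eqref{hyp} persist,
and both $\Phi$ and $x_1+\chi(x_1)\varphi$ are lifts. By Lemma~\ref{lem:equiv},
$\theta=0$, and \eqref{MHD} and \eqref{BC} hold.

It remains to pass from $\Phi$ to the standard lift. The two agree at $t=0$, and
each differs from $x_1$ by a function in $H^k$. They are therefore related by a
diffeomorphism of $[0,T]\times\overline{\Omega^\pm}$ that differs from the
identity by a map in $H^k$. As $k>3$, composition with such a diffeomorphism
preserves $H^k$ in four variables. This gives a solution of (P) with $U-\bar U$,
$\varphi$, and $\nabla'\varphi$ in $H^k=H^{m-1}$.

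\medskip\noindent\textbf{Uniqueness.}
Let $(U,\varphi)$ be this solution, now with its standard lift $\Phi$ and
$Z=(U,\p\Phi)$. Let $(\hat U,\hat\varphi)$ be another solution in the class $H^5$.
By embedding, $U$ and $\hat U$ are in $W^{2,\infty}$, and $\varphi$ and
$\hat\varphi$ are in $W^{3,\infty}$. Let $t_0$ be the largest time up to which the
solutions agree, and suppose that $t_0<T$.

The equations determine $\p_tU$, $\p_t\varphi$, and $\p_t^2\varphi$ at $t=0$. So
$\psi:=\hat\varphi-\varphi$, extended by zero to $t<0$, lies in
$H^3\cap W^{3,\infty}$. Then $\Psi:=\E\psi\in W^{3,\infty}$ vanishes for
$t\leq t_0$. For some $t_1>t_0$, therefore, $\tilde\Phi:=\Phi+\Psi$ is a lift of
$\hat\varphi$ on $[0,t_1]$, as is the standard one. Let $\tilde U$ be the second
solution written in the lift $\tilde\Phi$, and put
$\tilde Z:=(\tilde U,\p\tilde\Phi)$. Then $\tilde U\in W^{2,\infty}$. The
difference $V:=\tilde U-U$ vanishes at $t=0$ together with $\p_tV$, so its
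extension by zero lies in $H^2(\Omega_{t_1})$.

By Lemma~\ref{lem:equiv}, both solutions solve the enlarged problem. Subtracting,
we find that $(V,\psi)$ solves \eqref{LP} with $J=I$, $r=g=0$, and
\[
L=L(Z),\quad F=\big(L(Z)-L(\tilde Z)\big)\tilde U,\quad
M=\int_0^1G_1'(\nabla'\varphi+\lambda\nabla'\psi)\dd\lambda,\quad
b=\hat v'|_\Sigma,\quad\nu=N.
\]
These coefficients belong to $W^{2,\infty}$, and they are admissible by
\eqref{A1}. By \eqref{E2}, the equation for $\psi$, and the trace theorem,
\[
\|F\|_{1,t}\lesssim\|V\|_{1,t}+\|\Psi\|_{2,t}
\lesssim\|V\|_{1,t}+|\ptan\psi|_{1/2,t}\lesssim\N_1(t).
\]
Corollary~\ref{cor:lin} with $s=1$ gives
$\N_1(t)^2\lesssim\int_0^t\N_1(\tau)^2\dd\tau$. Hence $V=0$ and $\nabla'\psi=0$ up
to time $t_1$, and the equation for $\psi$ gives $\psi=0$. So the two solutions
agree up to time $t_1$, which contradicts the choice of $t_0$. \qed

\end{document}
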